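# Exact Growth Laws for Localized Electrons in an Incommensurate Magnetic Flux

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A magnetic flux $\alpha$ per plaquette multiplies the exponential tail of a strongly localized lattice electron by $J(t)=\prod_{r=0}^{t-1}|2\cos\pi\alpha r|$. We determine the growth exponent of $J$ for every irrational $\alpha$: it is exactly $1/2$ less than that of Sudler's sine product. Every irrational flux gives $J(t)\ge c\sqrt t$ infinitely often, with an absolute $c>0$. This order is optimal for the golden mean and for uncountably many transcendental fluxes. The growth is at most a power precisely when the partial quotients of $\alpha$ are bounded on average. For the phases $\alpha r^\nu$ with $\nu\neq1$ we find the exact growth exponent of $|\ln J|$ for almost every $\alpha$. It is $1-\nu$ for $\nu\le2/3$, $\nu/2$ for $2/3\le\nu<1$, and $1/2$ for $\nu>1$. The periodic regime therefore ends at $\nu=2/3$, and not at the predicted $\nu=1/2$.

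## I. Introduction

Consider an electron on a square lattice with flux $\alpha$ per plaquette [1], at an energy far outside the spectrum. In the directed path approximation, its amplitude at distance $t$ from a diagonal edge is an exponential times

$$J(t,x)=\prod_{r=0}^{t-1}|2\sin\pi(x+r\alpha)|,\qquad x=\frac12-\frac{k_\perp}{\pi},\tag{1.1}$$

where $k_\perp$ is the momentum along the edge. We write $J(t)=J(t,\frac12)$ and $A_N=\ln J(N)$. More generally, let

$$A_N^\nu=\sum_{n=0}^{N-1}\ln|2\cos\pi\alpha n^\nu|.\tag{1.2}$$

Fishman, Shapir and Wang [2] studied these sums heuristically and numerically. They predicted growth $t^{\beta(\alpha)}$ for algebraic $\alpha$, by an argument that uses bounded partial quotients, and growth $t^{\beta\ln t}$ for generic $\alpha$. They left the value of $\beta(\alpha)$ open. For $\nu<1$ they obtained a periodic term of size $N^{1-\nu}$ and an erratic term of size $N^\nu$, and hence a transition at $\nu=1/2$. For $\nu>1$ they predicted size $\sqrt N$.

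Later rigorous work has concentrated on Sudler's product

$$P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|.\tag{1.3}$$

Lubinsky [3] proved $|\ln P_N|\ll\ln N$ for bounded partial quotients, and $|\ln P_N|\ll\ln N(\ln\ln N)^{1+\epsilon}$ for almost all $\alpha$. He also showed that the growth exponent of $P_N$ is at least 1. The property $\inf_NP_N>0$ holds for the golden mean [4]. It holds for $[0;b,b,\dots]$ exactly when $b\le5$ [5], and it holds whenever only finitely many partial quotients exceed 3 [6]. Aistleitner and Borda [7,8] related the extreme values of $P_N$ to the continued fraction of $\alpha$.

The identity $J(N+1)=2P_N(2\alpha)/P_N(\alpha)$ transfers Lubinsky's upper bounds to $J$, and already excludes generic growth $t^{\beta\ln t}$. It does not give the exponent, because numerator and denominator fluctuate together. We show instead that, up to a controlled factor, $J$ is a single Sudler product, shifted in time and divided by the square root of its period.

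For $\nu\ne1$ the closest results concern exponential sums and discrepancy. Chen, Kerr, Maynard and Shparlinski [9] proved that $|\sum_{n\le N}e^{2\pi i\alpha n^\nu}|\gg\sqrt N$ infinitely often, for almost all $\alpha$, when $\nu=3$ or $\nu\ge5$ is an integer. For noninteger $\nu>1$ they obtained lower bounds on the Hausdorff dimension of the set of such $\alpha$. Quadratic sums are treated in [10], the discrepancy of polynomial sequences in [11], and that of small fractional powers in [12]. Lower bounds for those quantities do not imply lower bounds for (1.2), whose harmonics could cancel.

Section II treats $\nu=1$, including the effect of returning loops. Section III treats $\nu\ne1$, using a counting estimate proved in Appendix A. Section IV collects the conclusions. We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to the nearest integer.

## II. The Sums $A_N$ for Incommensurate Flux ($\nu=1$)

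Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. Put

$$\beta(\alpha)=\limsup_{t\to\infty}\frac{\ln J(t)}{\ln t},\qquad \beta_S(\alpha)=\limsup_{N\to\infty}\frac{\ln P_N(\alpha)}{\ln N},\qquad v_0=\int_0^{5/6}\ln(2\sin\pi z)\,dz>0.$$

**Theorem 1.**

(a) *There is an absolute $c>0$ such that, for every irrational $\alpha$, each of $J(t)\ge c\sqrt t$ and $J(t)\le1/(c\sqrt t)$ holds infinitely often.*

(b) *For every irrational $\alpha$,*

$$\beta(\alpha)=\beta_S(\alpha)-\frac12=-\liminf_{t\to\infty}\frac{\ln J(t)}{\ln t}=\frac12\limsup_{t\to\infty}\frac{\ln\sup_xJ(t,x)}{\ln t}.\tag{2.1}$$

*This number is finite if and only if $a_1+\dots+a_n=O(n)$.*

(c) *$J(t)=O(\sqrt t)$ if and only if $\inf_NP_N(\alpha)>0$. In that case $t^{-1/2}\ll J(t)\ll t^{1/2}$ and $\beta(\alpha)=1/2$. This covers $[0;b,b,\dots]$ for $b\le5$, and every $\alpha$ with $a_j\le3$ for all large $j$.*

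(d) *For $\alpha$ uniform in $(0,1)$, the ratio $\max_{t\le T}A_t/(\ln T\ln\ln T)$ tends to $12v_0/\pi^2$ in probability.*

Set $a_n^*=1+\max(1,a_1,\dots,a_n)$. The implied constants in parts A and B below are absolute.

### A. Comparison with rational flux

Fix $p/q=p_n/q_n$. Define

$$f_q(z)=\ln\max\big(|2\sin\pi z|,\,1/q\big),\qquad h(N)=\ln P_N(p/q)-\tfrac12\ln q\quad(0\le N<q),$$

and extend $h$ with period $q$. The identity $P_{q-1}(p/q)=q$ and the symmetry $r\mapsto q-r$ give, for all integers $N$,

$$h(-1-N)=-h(N),\qquad f_q(Np/q)=h(N)-h(N-1).\tag{2.2}$$

The first relation is the reflection principle of [5,7]. The cutoff $1/q$ makes the second one hold also when $q\mid N$, where both sides equal $-\ln q$. Thus $h$ has mean zero, and its extreme values are $\pm\mu_n$, where $\mu_n=\max h$.

The next lemma rests on a version, uniform in the phase, of Lubinsky's cotangent sum estimate [3] (see also [8]).

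**Lemma 1.** *Let $0<\delta\le1$, $\|x-y\|\le\delta/q$ and $|\omega-p/q|\le\delta/q^2$. Then for $0\le t\le q$,*

$$\sum_{r<t}f_q(x+r\omega)=\sum_{r<t}f_q(y+rp/q)+O(\delta\ln a_n^*),$$

*where the sums start at $r=0$.*

*Proof.* Take $|x-y|\le\delta/q$, and move $(y,p/q)$ to $(x,\omega)$ along a segment. At an intermediate point $(x',\omega')$ put $z_r=x'+r\omega'$. The sum is Lipschitz along the segment, with derivative $\sum_{r<t}\epsilon_rf_q'(z_r)$. Here $\epsilon_r$ is linear in $r$ and $|\epsilon_r|\le2\delta/q$. By partial summation it suffices to show

$$\sum_{r<t}f_q'(z_r)\ll q\ln a_n^*\qquad(t\le q).\tag{2.3}$$

Define $w_0\asymp1/q$ by $2\sin\pi w_0=1/q$. The function $f_q'$ is odd, vanishes for $|z|<w_0$, and equals $\pi\cot\pi z$ on $(w_0,\frac12]$. Hence the sum in (2.3) equals

$$\int_{w_0}^{1/2}\frac{\pi^2\Delta(w)}{\sin^2\pi w}\,dw,\tag{2.4}$$

where $\Delta(w)$ is the number of $z_r$ (mod 1) in $(w_0,w]$ minus the number in $[-w,-w_0)$.

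For $j\le n$ we have $|\omega'-p_j/q_j|\le2/q_j^2$. So any block of $q_j$ consecutive $z_r$ has $q_j|I|+O(1)$ points in any arc $I$. Taking $j=n$ gives $\Delta(w)\ll qw$.

For a second bound, cut $[0,t)$ greedily into blocks of lengths $q_n,q_{n-1},\dots$. There are at most $a_n^*$ blocks of each length, and each contributes $O(1)$ to $\Delta(w)$. Only $O(\ln(2+qw))$ of the lengths exceed $1/w$. If $q_j$ is the largest remaining length, the rest of the range is covered by $a_n^*$ blocks of length $q_j$. Each of these has $O(1)$ points in the two arcs. Hence $\Delta(w)\ll a_n^*\ln(2+qw)$.

Use the first bound for $qw\le(a_n^*)^2$ and the second beyond that point. Then (2.4) is $O(q\ln a_n^*)$. ∎

A large partial quotient increases $\mu_n$ by much more than this error. The mechanism is the one by which large partial quotients produce small values of $P_N$ in [3].

**Lemma 2.** *There is an absolute $c>0$ such that $\mu_n\ge\frac12\ln q_n+c\,a_n^*/\ln a_n^*-1$ for $n\ge1$.*

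*Proof.* Choose $j<n$ with $a:=a_{j+1}=a_n^*-1$. Put $\omega=p_n/q_n$, so that $|\omega-p_j/q_j|\le1/(aq_j^2)$. Let $b=\lfloor c_1a/\ln a_n^*\rfloor$ with $c_1$ small, and let $\delta=b/a$.

For $1\le i\le b$, consider the factors $|2\sin\pi r\omega|$ with $(i-1)q_j<r\le iq_j$. Apply Lemma 1 at level $j$, with $y=p_j/q_j$. By (2.2), the sum of $f_{q_j}(r\omega)$ over this block is $O(\delta\ln a_n^*)$. The last factor of the block is at most $2\pi\delta/q_j$, while its truncated value is at least $1/q_j$. So the logarithm of the block product is at most

$$\ln(2\pi\delta)+O(\delta\ln a_n^*)\le-1,$$

provided $c_1$ is small enough. Thus $\ln P_{bq_j}(\omega)\le-b$, which also holds if $b=0$. It follows that $\mu_n\ge-h(bq_j)\ge\frac12\ln q_n+b$. ∎

### B. The cosine product as a shifted sine product

**Proposition 1.** *For each $n$ with $q_n\ge2$ there is an integer $s$ such that*

$$A_t=h(s+t-1)+O(\ln a_{n+2}^*)\qquad(0\le t\le q_n).\tag{2.5}$$

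*Among any three consecutive such $n$, at least one has error $O(\ln a_n^*)$.*

*Proof.* Whenever $\|x-sp/q\|\le1/q$, Lemma 1 and (2.2) give

$$\sum_{r<t}f_q(x+r\alpha)=h(s+t-1)-h(s-1)+O(\ln a_n^*).\tag{2.6}$$

Take $x=\frac12$, and choose $s$ with $\|\frac12-sp/q\|\le1/(2q)$. Then $-s$ is an equally valid choice. Average (2.6) over $0\le t<q$ for both choices. Since $h$ has mean zero,

$$h(s-1)=h(-s-1)+O(\ln a_n^*).$$

On the other hand, (2.2) gives $h(-s-1)=-h(s-1)-f_q(sp/q)$, and $f_q(sp/q)=O(1)$. Therefore

$$h(s-1)=O(\ln a_n^*).\tag{2.7}$$

It remains to remove the cutoff. Let $d_n=\min_{0\le r<q_n}\|\frac12+r\alpha\|$. The cutoff affects $O(1)$ terms, each by at most $\max(0,-\ln(q_nd_n))$. Call $n$ *regular* if $d_n\ge1/(8q_n)$. For regular $n$ the total effect is $O(1)$.

Suppose $n$ is not regular. Then $|2r\alpha-m|=2d_n$ for some odd $m$ and $0<r<q_n$. By Legendre's criterion, $m/(2r)$ reduces to a convergent $p_j/q_j$. Its denominator is even, and $q_j<2q_n$. Moreover,

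$$2d_n\ge|q_j\alpha-p_j|>1/(2q_{j+1}).$$

So $q_{j+1}>2q_n$, and hence $j\in\{n,n+1\}$. This gives $q_nd_n\gg(a_{n+2}^*)^{-2}$, which proves (2.5).

Finally, $j+1$ is regular. Otherwise, by the same argument, one of $q_{j+1},q_{j+2}$ would be even and less than $2q_{j+1}$. But $q_{j+1}$ is odd, being coprime to $q_j$. And $q_{j+2}<2q_{j+1}$ forces $q_{j+2}=q_{j+1}+q_j$, which is odd too. ∎

### C. Proof of Theorem 1

Proposition 1 gives, for either sign,

$$\max_{t\le q_n}(\pm A_t)=\mu_n+O(\ln a_{n+2}^*),\tag{2.8}$$

with $a_n^*$ in place of $a_{n+2}^*$ when $n$ is regular.

Next use (2.6) with $x=\alpha$ and $s=1$. The cutoff is inactive, since $\|r\alpha\|>1/(2q_n)$ for $0<r<q_n$. So

$$\ln P_N(\alpha)=h(N)+\tfrac12\ln q_n+O(\ln a_n^*)\qquad(N<q_n).\tag{2.9}$$

We also have

$$\max_{t\le q_n}\sup_x\ln J(t,x)=2\mu_n+O(\ln a_n^*).\tag{2.10}$$

The upper bound follows from (2.6). For the lower bound, take $s$ with $h(s-1)=-\mu_n$. Only $O(1)$ of the points $-r\alpha$, $0\le r<q$, lie within $2/q$ of $sp/q$ modulo 1. So we can choose $x$ in (2.6) at distance $\gg1/q$ from all these points, and the cutoff then costs $O(1)$.

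*Part (a).* For regular $n$, Lemma 2 and (2.8) give $\max_{t\le q_n}(\pm A_t)\ge\frac12\ln q_n-O(1)$, with an absolute constant. The maximizing $t$ tend to infinity.

*Part (b).* Let $\lambda=\limsup\mu_n/\ln q_n$. Suppose that $\lambda$, or any of the four quantities in (2.1), is finite. Then (2.8)–(2.10) give $\mu_m\ll\ln q_m+\ln a_m^*$ for regular $m$. By Lemma 2, $a_m^*\ll\ln^2q_m$ for these $m$.

Given $n$, choose a regular $m\in[n+2,n+4]$. Since $\ln q_m\le\ln q_n+4\ln a_m^*$, we get $\ln q_{n+1}\sim\ln q_n$ and $\ln a_{n+2}^*=o(\ln q_n)$. All the limits in (2.1) can therefore be read off from (2.8)–(2.10), and the four quantities equal $\lambda$.

For the finiteness criterion put $\mathcal K(p/q)=\sum_{N<q}P_N(p/q)^2$. Aistleitner and Borda [8, Theorem 3] proved that, uniformly for rational $x\in(0,1)$,

$$\ln\mathcal K(x)-\ln\mathcal K(1/x)=2v_0/x+O(1+|\ln x|).$$

Iterate this along the continued fraction of $p_n/q_n$, and use $\ln\mathcal K(p_n/q_n)=2\mu_n+O(\ln q_n)$. The result is

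$$\mu_n=v_0(a_1+\dots+a_n)+O(\ln q_n).\tag{2.11}$$

If $\bar a$ is the mean of $a_1,\dots,a_n$, then $n\ll\ln q_n\le n\ln(1+\bar a)$ for $n\ge2$. So $\lambda<\infty$ exactly when $\bar a$ stays bounded.

*Part (c).* By (2.8) and (2.9), either condition implies $\mu_n\le\frac12\ln q_n+O(\ln a_n^*)$ for regular $n$. Lemma 2 then forces bounded partial quotients. For such $\alpha$, the same formulas show that both conditions are equivalent to $\mu_n\le\frac12\ln q_n+O(1)$, and that this gives $|A_t|\le\frac12\ln t+O(1)$. The examples come from [4–6].

*Part (d).* We use three classical facts [13]. Almost surely $\ln q_n\sim\pi^2n/(12\ln2)$, and almost surely $\ln a_n^*=O(\ln n)$. Also, $(a_1+\dots+a_n)/(n\ln n)\to1/\ln2$ in probability. Apply (2.8) and (2.11) at $n=\lfloor(1\pm\epsilon)12\ln2\,\ln T/\pi^2\rfloor$, use the monotonicity of the maximum in $T$, and let $\epsilon\to0$. ∎

### D. Jumps and returning loops

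When $q_n$ is even we can take $s=q_n/2$. For bounded partial quotients, (2.5) then gives

$$A_{q_n/2}=\tfrac12\ln q_n+O(1),\qquad A_{q_n/2+1}=-\tfrac12\ln q_n+O(1).$$

For the golden mean every third $q_n$ is even. So $|A_N|$ reaches its maximal order at pairs of consecutive $N$, with asymptotically periodic spacing in $\ln N$. This agrees with the pattern of jumps described in [2].

We now drop the directed path approximation. Measure the energy $E$ from the site energy, in units of the hopping amplitude. At fixed $k_\perp$ the half-plane Hamiltonian is, up to a gauge transformation, the Jacobi matrix $H(x)$ on $t\ge0$ with zero diagonal and off-diagonal entries $b_t=2\sin\pi(x+t\alpha)$. Let $G=(E-H(x))^{-1}$.

**Proposition 2.** *Let $E$ be real with $|E|>\sup_x\|H(x)\|$, for instance $|E|>4$. Suppose $\ln q_{n+1}=o(q_n)$. Then there is a constant $\gamma$ such that $|G(t,0)|\asymp e^{-\gamma t}J(t,x)$, uniformly in $t$ and $x$.*

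*Proof.* The function $m(x)=G(0,0)$ is real analytic. It has period 1, since $H(x+1)$ is $H(x)$ conjugated by $(-1)^t$. It has no zeros, since $E-H(x)$ is definite. Restricting the equation for $G(\cdot,0)$ to the sites beyond $r$ gives

$$G(r+1,0)=b_r\,m(x+(r+1)\alpha)\,G(r,0).$$

The Fourier coefficients of $\ln|m|$ decay exponentially, while $\|k\alpha\|\ge e^{-o(|k|)}$. Hence $\ln|m(x)|=-\gamma+g(x+\alpha)-g(x)$ with $g$ continuous and periodic, and the product of the factors $m$ telescopes. ∎

## III. The Sums $A_N^\nu$ for $\nu\ne1$

Define the periodic function

$$\Phi(y)=\int_0^y\ln|2\cos\pi z|\,dz=-\frac1{2\pi}\sum_{m\ge1}\frac{(-1)^m}{m^2}\sin2\pi my.$$

**Theorem 2.** *Fix $\nu>0$ with $\nu\ne1$. For almost every $\alpha>0$,*

$$\limsup_{N\to\infty}\frac{\ln|A_N^\nu|}{\ln N}=\begin{cases}1-\nu,&0<\nu\le2/3,\\ \nu/2,&2/3\le\nu<1,\\ 1/2,&\nu>1.\end{cases}\tag{3.1}$$

*Moreover, $N^{\nu-1}A_N^\nu-\Phi(\alpha N^\nu)/(\alpha\nu)$ tends to zero if $\nu<2/3$, and is unbounded if $2/3<\nu<1$.*

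### A. The regime $\nu<1$

The erratic part of $A_N^\nu$ is a sum of the same kind, with exponent $1/\nu$. This is a nonlinear counterpart of the reciprocity formulas known for linear phases [14]. Let $u_j=((j+\frac12)/\alpha)^{1/\nu}$, $j\ge0$, be the zeros of $\cos\pi\alpha u^\nu$. We exclude the countably many $\alpha$ for which some $2u_j$ is an integer.

**Proposition 3.** *Let $0<\nu<1$ and $b=N-\frac12$. Then*

$$A_N^\nu=\frac{b^{1-\nu}}{\alpha\nu}\Phi(\alpha b^\nu)+\sum_{u_j<b}\ln|2\sin\pi u_j|+O_{\alpha,\nu}(1+N^{1-2\nu}).\tag{3.2}$$

*Proof.* Put $\phi(z)=\alpha z^\nu$ with $z=x+iy$. In the half-strip $\frac12<x<b$, $y>0$, we have $\operatorname{Im}\phi>0$. So

$$U=\ln|1+e(\phi(z))|,\qquad V=\ln|1-e(z)|$$

are harmonic there, and they decay with their gradients as $y\to\infty$. On the real axis, away from the singularities,

$$U=\ln|2\cos\pi\phi|,\quad V=\ln|2\sin\pi x|,\quad\partial_yU=-\pi\phi',\quad\partial_yV=-\pi.$$

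Apply Green's identity to $U$ and $V$, indenting the boundary by small semicircles at the integers and at the $u_j$. In the limit the lower boundary contributes $\pi$ times

$$\int_{1/2}^bU\,dx-\int_{1/2}^bV\phi'\,dx-\sum_{n=1}^{N-1}U(n)+\sum_{1/2<u_j<b}V(u_j).\tag{3.3}$$

On the vertical sides $x$ is a half-integer, so $\partial_xV=0$ and $V=\ln(1+e^{-2\pi y})$. Also $\partial_xU=\partial_y\arg(1+e(\phi))$, and this argument lies between $-\pi/2$ and $\pi/2$. Integration by parts bounds the contribution of each side by $\pi\ln2$. Hence (3.3) is at most $2\ln2$ in absolute value.

The second integral in (3.3) is $O(1)$, because $V$ has a bounded primitive and $\phi'$ decreases. For the first, let $\psi=\phi^{-1}$ and $Y=\phi(b)$. Then

$$\int_0^bU\,dx=\Phi(Y)\psi'(Y)-\int_0^Y\Phi\,\psi''.$$

Here $\Phi$ has a bounded primitive, and $\psi''$ is positive, monotone and integrable at 0. So the last integral is $O(1+\psi''(Y))=O(1+N^{1-2\nu})$. Since $\psi'(Y)=b^{1-\nu}/(\alpha\nu)$, this proves (3.2). ∎

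The first term of (3.2) is the periodic term found in [2]. The second has about $\alpha N^\nu$ summands. We show next that they cancel to the square root, and no further.

### B. The regime $\nu>1$

Fix $\theta>1$ and $\sigma\in\{0,\frac12\}$, and let $z$ run over the positive elements of $\mathbb Z+\sigma$. Let $F(y)=\sum_{m\ne0}c_me(my)$ be a nonzero function with $c_m\ll1/|m|$. Put

$$D(K)=\sum_{z\le K}F(yz^\theta).$$

Both $\ln|2\cos\pi y|$ and $\ln|2\sin\pi y|$ have $|c_m|=1/(2|m|)$, and so $\sum|c_m|^2=\pi^2/12$.

**Proposition 4.** *Let $0<\eta<\min(1,\theta-1)$ and $\rho=K^{-\eta}$. For every measurable set $\mathcal E$ contained in a compact subset of $(0,\infty)$,*

$$\lim_{K\to\infty}\int_{\mathcal E}\frac1K\int_K^{2K}\frac{|D(u+\rho u)-D(u)|^2}{\rho u}\,du\,dy=|\mathcal E|\sum_m|c_m|^2.\tag{3.4}$$

*For almost every $y>0$ we have $D(K)\ll\sqrt K\ln^3K$ and $\limsup_{K\to\infty}\ln|D(K)|/\ln K=1/2$.*

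*Proof.* Let $w\ge0$ be smooth, with compact support in $(0,\infty)$. Norms are taken in $L^2(w\,dy)$. The harmonics $|m|>K^2$ contribute $O(1/K)$ in norm to each term $F(yz^\theta)$. They therefore contribute $O(1)$ to any sum of $O(K)$ terms.

*Step 1: the upper bound.* This step is the classical argument of [15]. The numbers $z^\theta$ are at least 1 apart. So for any block $B$ of values $z\le K$, each harmonic $\sum_{z\in B}e(myz^\theta)$ has norm $O(\sqrt{|B|})$. Thus $\sum_{z\in B}F(yz^\theta)$ has norm $O(\sqrt{|B|}\ln K)$.

Decomposing into dyadic blocks shows that $\max_{u\le K}|D(u)|$ has norm $O(\sqrt K\ln^2K)$. Chebyshev's inequality and the Borel–Cantelli lemma along $K=2^i$ give the upper bound.

*Step 2: orthogonality of the harmonics.* Put

$$T_u(y)=\sum_{u<z\le(1+\rho)u}e(yz^\theta),\qquad\Gamma_{mm'}=\int T_u(my)\overline{T_u(m'y)}\,w(y)\,dy.$$

Uniformly for $K\le u\le2K$ and $m,m'\neq0$, we have the following.

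* $\Gamma_{mm}=\rho u\,(\int w+o(1))$, because the frequencies are $\gg K^{\theta-1}$ apart.
* $\Gamma_{mm'}\ll\rho K$, by the Cauchy–Schwarz inequality.
* $\Gamma_{mm'}\ll1/K$ if $|m-m'|\ge C_0\rho|m'|$, for a suitable $C_0=C_0(\theta)$. Indeed, in that case $|mz^\theta-m'z'^\theta|\gg K^\theta$ for all $z,z'$ in the window, and $\hat w$ decays rapidly.

For each $m'$, only $O(\rho|m'|)$ values $m\ne m'$ fall outside the last case, and they satisfy $|m|\asymp|m'|$. So for fixed $M$, the harmonics $|m|>M$ of $D(u+\rho u)-D(u)$ have squared norm

$$\ll\rho K\,(1/M+\rho\ln K)+1.\tag{3.5}$$

Let $W_{K,M}(y)$ be the inner average in (3.4), with $F$ truncated to $|m|\le M$. The same three estimates give

$$\int W_{K,M}\,w\,dy\longrightarrow\sum_{|m|\le M}|c_m|^2\int w\,dy.\tag{3.6}$$

*Step 3: passage to measurable sets.* We must exclude that the mean in (3.6) is carried by sets of vanishing measure. We have $W_{K,M}(y)\ll_M\sum_{m=1}^MQ(my)$, where

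$$Q(y)=\frac1{\rho K^2}\int_{K/C}^{CK}|T_u(y)|^2\,du\tag{3.7}$$

and $C\ge2$ is fixed. Appendix A proves that

$$\int_IQ(y)^2\,dy=O(1)\quad\text{as }K\to\infty,\ \text{for every compact }I\subset(0,\infty).\tag{3.8}$$

So $W_{K,M}$ is locally bounded in $L^2$, uniformly in $K$. Approximating $1_{\mathcal E}$ by smooth functions in $L^2$ extends (3.6) to $w=1_{\mathcal E}$. Now use (3.5) with a fixed smooth $w\ge1_{\mathcal E}$, and let $M\to\infty$. This gives (3.4).

*Step 4: the lower bound.* Suppose the limsup is less than $1/2$ on a set of positive measure. Then $|D(u)|\le C_1u^{1/2-\delta}$ for all $u\ge1$, with fixed $C_1$ and $\delta>0$, on some admissible set $\mathcal E$ of positive measure. For $\eta<2\delta$, the left side of (3.4) is zero. This is a contradiction. ∎

### C. Proof of Theorem 2

For $\nu>1$, apply Proposition 4 with $\theta=\nu$, $\sigma=0$, $y=\alpha$ and $F(y)=\ln|2\cos\pi y|$.

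For $\nu<1$, the sum in (3.2) is $D(\alpha b^\nu)$, with $\theta=1/\nu$, $\sigma=\frac12$, $y=\alpha^{-1/\nu}$ and $F(y)=\ln|2\sin\pi y|$. The argument $\alpha b^\nu$ increases in steps that tend to zero, so every sufficiently long partial sum occurs. By Proposition 4, this term has growth exponent exactly $\nu/2$ in $N$, for almost every $\alpha$.

The periodic term has exponent $1-\nu$, and the error in (3.2) is of lower order. Comparing $\nu/2$ with $1-\nu$ proves all the assertions for $\nu\ne2/3$, and the upper bound for $\nu=2/3$.

Between consecutive zeros $u_j$, the sum in (3.2) is constant while the periodic term varies by $\gg N^{1-\nu}$. This gives the lower bound at $\nu=2/3$. ∎

## IV. Conclusions

**A.** For $\nu=1$, the exponent left open in [2] is $\beta(\alpha)=\beta_S(\alpha)-\frac12$. Its least value is $1/2$, attained at the golden mean and at uncountably many transcendental numbers. Power-law growth is decided by the averages of the partial quotients, and does not require $\alpha$ to be algebraic. Maximizing over the transverse momentum doubles the exponent. Under the hypotheses of Proposition 2, returning loops change only the decay rate and a bounded prefactor.

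**B.** For $\nu\ne1$ and almost every $\alpha$ there are three regimes.

* *i.* For $0<\nu<2/3$, the normalized sum $N^{\nu-1}A_N^\nu$ is asymptotically periodic in $N^\nu$.
* *ii.* For $2/3<\nu<1$, the largest values come from the reciprocal sum in (3.2) and have size $N^{\nu/2+o(1)}$.
* *iii.* For $\nu>1$, the largest values have size $N^{1/2+o(1)}$. In the averaged sense of (3.4), the increments diffuse with the random-phase constant $\pi^2/12$.

Taking $F(y)=e(y)$ in Proposition 4 also gives the almost sure exponent $1/2$ for $\sum_{n\le N}e(\alpha n^\nu)$, for every real $\nu>1$.

In regimes *ii* and *iii* our results concern $|A_N^\nu|$. We have not determined the sign of the extreme values or a limit distribution there. We also give no closed form for $\beta(\alpha)$ when it exceeds $1/2$.

## Appendix A: Counting Nearly Equal Differences of Powers

Fix $\theta>1$, $\sigma\in\{0,\frac12\}$ and $C\ge2$. Let $R_\theta(K,\rho,X)$ count the quadruples $z_i\in(\mathbb Z+\sigma)\cap[K/C,CK]$ with

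$$|z_1-z_2|\le C\rho K,\qquad|z_3-z_4|\le C\rho K,\qquad|z_1^\theta-z_2^\theta-z_3^\theta+z_4^\theta|\le K^\theta/X.$$

Without the first two conditions, Robert and Sargos [16] proved the bound $K^{2+\epsilon}+K^{4+\epsilon}/X$. The factor $K^\epsilon$ would not give (3.8). We adapt their idea of iterating van der Corput's transformation. For short differences a bounded number of iterations suffices, and no such factor appears.

**Lemma 3.** *Fix an integer $j\ge2$. If $0<\rho\le1$, $1\le K\le\rho^{-j}$ and $X\ge\rho K^2$, then $R_\theta(K,\rho,X)\ll_{\theta,C,j}K^2$.*

The proof uses three estimates. In them, $C$ may be enlarged from one occurrence to the next, independently of $K$, $\rho$ and $X$.

*1. A direct count.* Put $k=z_1-z_2$ and $k'=z_3-z_4$. The case $k=k'=0$ gives $O(K^2)$ quadruples. Otherwise we may assume $|k|\le|k'|$ and $k'\ne0$. The function $(z+k')^\theta-z^\theta$ is monotone, with derivative of size $|k'|K^{\theta-2}$. So given $z_2,k,k'$, there are $O(1+K^2/(|k'|X))$ choices of $z_4$. Summing gives

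$$R_\theta(K,\rho,X)\ll K^2+\rho^2K^3+\rho K^4/X.\tag{A1}$$

*2. Counts and mean values.* We use a standard consequence of the positivity of the Fejér kernel. For real $\xi_i$ and $|\gamma_i|\le1$,

$$\frac1Y\int_{|y|\le CY}\Big|\sum_i\gamma_ie(y\xi_i)\Big|^2dy\ll\#\{(i,i'):|\xi_i-\xi_{i'}|\le1/Y\}.$$

Conversely, if all $\gamma_i\ge0$, the mean over $|y|\le Y$ is $\gg$ the number of these pairs with $\gamma_i,\gamma_{i'}\gg1$.

Expanding (3.7) gives $Q(y)=K^{-1}\sum\gamma_{zz'}e(y(z^\theta-z'^\theta))$. The coefficients satisfy $0\le\gamma_{zz'}\ll1$, and they vanish unless $z,z'\asymp K$ and $|z-z'|\ll\rho K$. Hence

$$\frac1Y\int_0^YQ^2\,dy\ll K^{-2}R_\theta(K,\rho,YK^\theta).\tag{A2}$$

The reverse inequality holds for small $\rho$ if $Q$ is formed with $2C$ and $4C^2\rho$ in place of $C$ and $\rho$. Indeed, if $z\le z'$ is a pair allowed in $R_\theta$, both points then lie in the window of $T_u$ whenever $z/(1+C^2\rho)\le u<z$. So $\gamma_{zz'}\gg1$.

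*3. Van der Corput's transformation.* Suppose that $\varphi''\asymp L/K$, $\varphi'''\ll L/K^2$ and $\varphi''''\ll L/K^3$ on $[a,b]$, where $a\asymp K$ and $b\le2a$. Define $n_l$ by $\varphi'(n_l)=l$. Then [17, Lemma 3.6]

$$\sum_{a<n\le b}e(\varphi(n))=\sum_{\varphi'(a)<l\le\varphi'(b)}\frac{e(\varphi(n_l)-l\,n_l+\frac18)}{\sqrt{\varphi''(n_l)}}+O\big(\sqrt{K/L}+\ln(2+L)\big).$$

Apply this to $\varphi(n)=y(n+\sigma)^\theta$, with $Y\le y\le2Y$ and $L=YK^{\theta-1}$. Put

$$\theta'=\frac{\theta}{\theta-1},\qquad v=\theta yu^{\theta-1},\qquad y^*=\frac{(\theta y)^{1-\theta'}}{\theta'}.$$

We obtain $|T_u(y)|\ll\sqrt{K/L}\,(|T_v^*(y^*)|+1)+\ln(2+L)$, where

$$T_v^*(y^*)=\sum_{v<l\le(1+\rho)^{\theta-1}v}(l/L)^{\theta'/2-1}\,e(l\sigma-y^*l^{\theta'}).$$

Change variables from $u$ to $v$, using $du\asymp(K/L)\,dv$, and enlarge the range so that it does not depend on $y$. This gives

$$Q(y)\ll\frac1{\rho L}+\frac{\ln^2(2+L)}{\rho K}+\frac1{\rho L^2}\int_{L/C}^{CL}|T_v^*(y^*)|^2\,dv.$$

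The last term expands as in estimate 2, with $L,\theta'$ in place of $K,\theta$, and with bounded complex coefficients independent of $y$. Also $y^*\asymp LK/L^{\theta'}$ and $|dy^*/y^*|\asymp dy/y$. Therefore, if $L\gg1/\rho$ and $\ln^2(2+L)\ll\rho K$,

$$\frac1Y\int_Y^{2Y}Q^2\,dy\ll1+L^{-2}R_{\theta'}(L,\rho,LK),\tag{A3}$$

where the count on the right has $\sigma=0$.

*Proof of Lemma 3.* We use induction on $j$, for all $\theta$, $\sigma$ and $C$ at once. If $K\le\rho^{-2}$, the claim follows from (A1). This settles $j=2$.

Now let $\rho^{-2}<K\le\rho^{-j}$. We may assume that $\rho$ is small, since otherwise $K$ is bounded. By monotonicity we may take $X=\rho K^2$. By the reverse of (A2), it suffices to prove

$$\int_0^{Y_1}Q^2\,dy\ll Y_1,\qquad Y_1=\rho K^{2-\theta}.$$

The fixed multiple of $\rho$ used in this $Q$ only changes the constants $C$ in (A2) and (A3).

Put $Y_0=K^{1-\theta}/\rho$, so that $Y_0<Y_1$. By (A2) and (A1),

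$$\int_0^{Y_0}Q^2\,dy\ll Y_0(1+\rho^2K)\ll Y_1.$$

Cover the remaining range by dyadic intervals $[Y,2Y]$ with $Y_0\le Y<Y_1$. For each of them

$$1/\rho\le L\le\rho K\le\rho^{-(j-1)},\qquad LK\ge\rho L^2.$$

So (A3) applies, and the induction hypothesis for $\theta'$ bounds its right side by $O(1)$. Summing over $Y$ gives $O(Y_1)$. ∎

*Proof of (3.8).* Since $\rho=K^{-\eta}$, we have $K\le\rho^{-j}$ for a fixed $j$.

If $\theta\ge2$, choose a fixed $Y\ge1$ with $I\subset[0,Y]$. Then $YK^\theta\ge\rho K^2$, so (A2) and Lemma 3 give (3.8).

If $1<\theta<2$, cover $I$ by finitely many intervals $[Y,2Y]$. Because $\eta<\theta-1$, we have $1/\rho\le L\le K$ for large $K$. Also $\ln^2(2+L)\ll\rho K$ and $LK\ge\rho L^2$. So (A3) and Lemma 3 give (3.8). ∎
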